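\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\DW}{\mathrm{DW}}
\newcommand{\fp}{\mathrm{f.p.}\!\int}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The Diagonally Symmetric Six-Vertex Model in the Disordered Phase}
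\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the six-vertex model with domain wall boundary conditions, restricted to configurations that are symmetric about the diagonal. We find the asymptotics of its partition function up to a factor $1+o(1)$, throughout the disordered phase and for arbitrary positive weights on the diagonal. It follows that there is no phase transition in these weights, and that the numbers of diagonal vertices of each type are asymptotically Gaussian. The proof rests on an asymptotic identity between a product of two such Pfaffian partition functions and the Izergin--Korepin determinant.
\end{abstract}

\section{Introduction}

An alternating sign matrix (ASM) of order $n$ is an $n\times n$ matrix with entries in $\{0,\pm1\}$ in which the nonzero entries of each row and column alternate in sign and sum to one. Given $a,b,c>0$, the position $(i,j)$ of an ASM $A$ has weight
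\[
w_{ij}(A)=\begin{cases}a,& A_{ij}=0\text{ and }\sum_{l<j}A_{il}=\sum_{l<i}A_{lj},\\
b,& A_{ij}=0\text{ and }\sum_{l<j}A_{il}\ne\sum_{l<i}A_{lj},\\
c,& A_{ij}\neq0.\end{cases}
\]
Write $N_\pm(A)$ for the number of diagonal entries equal to $\pm1$, and for $s_\pm\ge0$ set
\begin{equation}\label{def}
Z_n^{\DW}=\sum_A\prod_{i,j}w_{ij}(A),\qquad
Z_n(s_+,s_-)=\sum_{A=A^T}s_+^{N_+(A)}s_-^{N_-(A)}\prod_{i<j}w_{ij}(A).
\end{equation}
The first sum is the partition function of the six-vertex model with domain wall boundary conditions. The second is that of the same model on a triangle whose hypotenuse is a free boundary. (The two boundary vertices that represent a diagonal zero are a source and a sink. They occur equally often, so nothing is lost by giving them weight one.)

This paper concerns the large $n$ behavior of $Z_n$ in the disordered phase $|a^2+b^2-c^2|<2ab$. Up to a common factor, the weights are then
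\begin{equation}\label{weights}
a=\sin(\gamma+t),\quad b=\sin(\gamma-t),\quad c=\sin2\gamma,\qquad |t|<\gamma<\pi/2.
\end{equation}
On the square the answer is known. The Izergin--Korepin formula \cite{Ize} expresses $Z_n^{\DW}$ as a Hankel determinant, which Zinn-Justin \cite{ZJ} recognized as the partition function of a $\beta=2$ matrix model. Bleher and Fokin \cite{BF} proved his conjecture on its asymptotics: for some $C_0=C_0(\gamma,t)>0$,
\begin{equation}\label{BF}
Z_n^{\DW}=C_0F^{n^2}n^{\kappa}(1+o(1)),\qquad F=\frac{\pi ab}{2\gamma\cos\frac{\pi t}{2\gamma}},\qquad \kappa=\frac1{12}-\frac{2\gamma^2}{3\pi(\pi-2\gamma)}.
\end{equation}
The model with half-turn symmetry was treated by Bleher and Liechty \cite{BL}. For more recent work on the square see \cite{Buf,GL}.

On the triangle, Behrend, Fischer, and Koutschan \cite{BFK} and Garbali, de Gier, Mead, and Wheeler \cite{GGMW} found a Pfaffian formula for $Z_n$, extending one of Kuperberg \cite{Kup} for $s_\pm=0$. As far as we know, the counterpart of \eqref{BF} has remained open. At the single point $a=b=c$, $s_\pm=1$, the limit of $n^{-2}\log Z_n$ is determined in \cite[Section 11.4]{BFK}, and the next terms are conjectured there from numerical data. For $a=b=c$ and $s_\pm=0$ there is a product formula \cite{Kup}. Our main result solves the problem in the whole disordered phase.

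To state it, put $\mu=\pi/2-\gamma$ and parametrize the boundary weights by
\begin{equation}\label{uv}
s_\pm=\frac{\cos u\cosh v}{\sin\frac{\gamma+t}2}\pm\frac{\sin u\sinh v}{\cos\frac{\gamma+t}2}.
\end{equation}
Every pair $s_\pm\geq0$ other than $(0,0)$ arises from real $u,v$ with $|u|<\pi/2$ (see Section \ref{sec-main}). For an integrand with a pole at $k=0$, let $\fp$ denote the mean of the integrals over $\R\pm i\delta$, with $\delta>0$ small. Define $\Lambda=\Lambda(t)$ and $E$ by
\begin{align}
\log(4a^2b\Lambda)={}&-\fp\frac{\big(1+\cosh\frac{\pi k}2+\cosh\gamma k+\cosh\mu k\big)\sinh\frac{(\gamma+t)k}2}{2k\sinh\frac{\pi k}2\sinh\gamma k}\,dk\notag\\
&-\fp\frac{(\cosh uk+\cos vk)\sinh\frac{(\gamma-t)k}2}{k\sinh\frac{\pi k}2\sinh\gamma k}\,dk,\label{Lambda}\\
\log E={}&\frac1{16}\int_\R\frac{P(k)P(-k)+4\sinh^2\gamma k}{k\sinh\frac{\pi k}2\sinh\gamma k\sinh\mu k}\,dk,\label{E}
\end{align}
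where $P(k)=(1+e^{\pi k/2})(1+e^{-\mu k})-2\cosh uk-2\cos vk$. The last integrand is regular at $0$, because $P(0)=0$ and $P'(0)=2\gamma$.

\begin{theorem}\label{thm-main}
Let $|t|<\gamma<\pi/2$, and let $s_\pm\ge0$ be not both zero. Then as $n\to\infty$,
\[
Z_n(s_+,s_-)=\big(C_0\,E\,e^{uv/\mu}\big)^{1/2}\,F^{n^2/2}\,\Lambda^{n/2}\,n^{\kappa/2}\,(1+o(1)).
\]
The boundary free energy $\frac12\log\Lambda$ is a symmetric, real-analytic function of $(s_+,s_-)$.
\end{theorem}

Thus no choice of boundary weights produces a phase transition or changes the exponent of $n$. We also obtain limit theorems for the diagonal.

\begin{corr}\label{cor}
Let $s_\pm>0$, and sample a symmetric ASM $A$ with probability proportional to its weight in \eqref{def}. Let $\Psi(z_+,z_-)$ be the value of $\frac12\log\Lambda$ at $(s_+e^{z_+},s_-e^{z_-})$. Then
\[
n^{-1/2}\big((N_+,N_-)-n\nabla\Psi(0)\big)
\]
converges in law to a centered Gaussian vector with covariance $\nabla^2\Psi(0)$. Moreover, $(N_+,N_-)/n$ satisfies a large deviation principle with speed $n$, whose rate function is the Legendre transform of $\Psi-\Psi(0)$. For the uniform measure, $n^{-1/2}(N_++N_--n/3)$ and $n^{-1/2}\Tr A$ converge to independent centered Gaussians of variances $5/36$ and $5/12$.
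\end{corr}

The proof of \eqref{BF} uses the Riemann--Hilbert problem for orthogonal polynomials, which is not available for a Pfaffian. Kivimae \cite{Kiv} met the same obstacle for characteristic polynomials of the Gaussian orthogonal and symplectic ensembles, and we borrow his way around it. He does not evaluate either Pfaffian alone. He writes their \emph{product} as the corresponding $\beta=2$ quantity times the determinant of a perturbation of the identity, finds the limit of this determinant, and then passes from the product to its factors. The algebra behind this goes back to \cite{BR,Sto}.

In our setting the right partner for $Z_n(s_+,s_-)$ is $Z_n(s_-,s_+)$, and the resulting relation holds for arbitrary spectral parameters. Given $\mathbf x\in(-\gamma/2,\gamma/2)^n$, evaluate the weights \eqref{weights} and \eqref{uv} at position $(i,j)$ with $t=x_i+x_j$. Call the two sums in \eqref{def} so obtained $Z_n^{\DW}(\mathbf x)$ and $Z_n^+(\mathbf x)$. Let $Z_n^-(\mathbf x)$ be the result of replacing $v$ by $-v$, which exchanges $s_+$ and $s_-$.

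\begin{theorem}\label{thm-relation}
Let $0<\gamma<\pi/2$, and let $u,v\in\C$ satisfy $|\Re u|,|\Im v|<\pi/2$. Then as $n\to\infty$,
\begin{align}
Z_n^+(\mathbf x)\,Z_n^-(\mathbf x)&=E\,Z_n^{\DW}(\mathbf x)\prod_{i=1}^n\Lambda(2x_i)\;(1+o(1)),\label{product}\\
Z_n^+(\mathbf x)&=e^{uv/\mu}\,Z_n^-(\mathbf x)\,(1+o(1)).\label{ratio}
\end{align}
The errors are uniform when $(u,v)$ stays in a compact subset of its domain and the $x_i$ stay in a compact subset of $(-\gamma/2,\gamma/2)$.
\end{theorem}

\begin{remark}
The constants can be checked at $a=b=c$, $s_\pm=1$, where $\gamma=u=\pi/3$ and $t=v=0$. Here $\Lambda=2$ and $E=0.67576\ldots$, while the known enumerations give $Z_n^2/(2^nZ_n^{\DW})=0.6761,\ 0.6746,\ 0.6753$ for $n=8,9,10$. At this point Theorem \ref{thm-main} reduces to the leading factor in \cite[Conjecture 11.1]{BFK}.
\end{remark}

We obtain no rate of convergence, and so do not address the correction terms in that conjecture. We also take $C_0$ from \eqref{BF} without evaluating it; see \cite{BB} for its dependence on $t$. The point $s_\pm=0$ has to be excluded, since there $Z_n=0$ for odd $n$.

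\subsection{Outline of the proof of Theorem \ref{thm-relation}}

The skew-symmetric matrices that give $Z_n^+$ and $Z_n^-$ differ by a matrix of rank two. Hence the product of their Pfaffians is a single determinant. Its kernel turns out to be a sum of two Cauchy kernels, with coefficients that depend on one variable only. After dividing by a suitable product $g(x)\tilde g(y)$, it has the same poles and residues as the Izergin--Korepin kernel. This gives exact identities
\begin{equation}\label{exact}
\frac{Z_n^+(\mathbf x)Z_n^-(\mathbf x)}{Z_n^{\DW}(\mathbf x)\prod_i\Lambda(2x_i)}=\det\Delta_n(R),\qquad
\frac{Z_n^+(\mathbf x)^2}{Z_n^{\DW}(\mathbf x)\prod_i\Lambda(2x_i)}=\det\Delta_n(R^+).
\end{equation}
Here $\Delta_n(R)$ is the compression of a fixed operator $I+\mathsf R$ to an $n$-dimensional space, and $R^+-R$ has rank one. In the homogeneous limit this space corresponds to the first $n$ orthogonal polynomials of Zinn-Justin's matrix model.

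Three steps remain. First, we show that both determinants converge. The difficulty is that skew-symmetry forces $\tilde g$ to vanish on the boundary of the relevant strip, so that $\mathsf R$ is unbounded on the natural Hilbert space. Second, we evaluate the limit for the product by factoring $I+\mathsf R$ into three exponentials. This uses the two-term form of the kernel, which $R^+$ does not have in general. Third, we separate the two factors. In \cite{Kiv} this is done with Jensen's inequality. Here we use that the limit of the product has no zeros in $(u,v)$, so that neither factor has any. A difference equation and Hadamard's theorem then determine their ratio.

\subsection{Structure of the paper}

Section \ref{sec-prelim} establishes \eqref{exact} and reduces Theorem \ref{thm-relation} to Propositions \ref{prop-conv}, \ref{prop-eval}, and \ref{prop-ratio}, which are the three steps above. Section \ref{sec-main} deduces Theorem \ref{thm-main} and Corollary \ref{cor}. The three propositions are proved in Sections \ref{sec-conv}, \ref{sec-eval}, and \ref{sec-ratio}.

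\section{Preliminary Results}\label{sec-prelim}

Throughout, we abbreviate $\theta=x+\gamma/2$ and $\varphi=y+\gamma/2$. We assume for now that the $x_i$ are distinct, and write $a_{ij},b_{ij}$ for the weights \eqref{weights} at $t=x_i+x_j$. Let
\begin{equation}\label{G}
G(x)=\frac{\sin2\gamma}{\sin(\gamma+x)\sin(\gamma-x)}=\int_\R m(k)e^{kx}dk,\qquad m(k)=\frac{\sinh\mu k}{\sinh\frac{\pi k}2},
\end{equation}
where the integral representation holds for $|\Re x|<\gamma$ (see \cite{ZJ,BF}). In particular, the matrix $[G(x_i+x_j)]$ is positive definite. The Izergin--Korepin formula \cite{Ize} reads
\begin{equation}\label{IK}
Z_n^{\DW}(\mathbf x)=\frac{\prod_{i,j}a_{ij}b_{ij}}{\prod_{i<j}\sin^2(x_j-x_i)}\det[G(x_i+x_j)].
\end{equation}

For a skew-symmetric $n\times n$ matrix $Q$ and a vector $p$, let $\pf(Q;p)$ mean $\pf Q$ if $n$ is even and $\pf\left(\begin{smallmatrix}0&p^T\\-p&Q\end{smallmatrix}\right)$ if $n$ is odd. Define
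\begin{align*}
\sigma_\pm(x)&=2\cos u\cosh v\cos\theta\pm2\sin u\sinh v\sin\theta,\\
Q_\pm(x,y)&=\frac{\sin(\varphi-\theta)}{\sin(\theta+\varphi)}\left(\sigma_\pm(x)\sigma_\pm(y)+\frac{\sin2\gamma\sin2\theta\sin2\varphi}{\sin(2\gamma-\theta-\varphi)}\right).
\end{align*}
Thus $\sigma_\pm(x_i)$ is $a_{ii}$ times the weight \eqref{uv} at position $(i,i)$. In our notation, the Pfaffian formula of \cite[Section 5]{BFK} and \cite{GGMW} states that
\begin{equation}\label{Pf}
Z_n^\pm(\mathbf x)\prod_ia_{ii}=\prod_{i<j}\frac{a_{ij}b_{ij}}{\sin(x_j-x_i)}\;\pf\big([Q_\pm(x_i,x_j)];[\sigma_\pm(x_i)]\big).
\end{equation}
We multiply two of these by means of a classical identity, essentially due to Cayley.

\begin{lem}\label{lem-cayley}
For skew-symmetric $Q$ we have $\det(qp^T-Q)=\pf(Q;p)\,\pf(Q+pq^T-qp^T;q)$.
\end{lem}
\begin{proof}
If $n$ is even we may assume that $Q$ is invertible. The left side is $\det Q\,(1-p^TQ^{-1}q)$. Since $p^TQ^{-1}p=q^TQ^{-1}q=0$, we also have $\det(Q+\tau(pq^T-qp^T))=\det Q\,(1-\tau p^TQ^{-1}q)^2$. Taking the square root that is polynomial in $\tau$ and equals $\pf Q$ at $\tau=0$ gives the claim.

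If $n$ is odd, then $\pf(Q;p)=\nu^Tp$ for a vector $\nu$ such that $\nu\nu^T$ is the adjugate of $Q$. So the left side is $\pf(Q;p)\pf(Q;q)$. Adding $pq^T-qp^T$ to $Q$ does not change $\pf(Q;q)$, as it amounts to row and column operations with the border.
\end{proof}

For $\alpha,\beta\in\C^4$ with $\sum_j(\alpha_j-\beta_j)=2\gamma$, define
\[
\cA(y)=\prod_{j=1}^42\cos(y-\alpha_j),\qquad \cB(y)=\prod_{j=1}^42\cos(y-\beta_j),
\]
\begin{equation}\label{M}
M(x,y)=\frac{\cA(y)}{\sin(\gamma-x-y)}+\frac{\cB(y)}{\sin(\gamma+x+y)}.
\end{equation}
General parameters will be needed for an analytic continuation. The model corresponds to
\begin{equation}\label{phys}
(\alpha_j+\gamma/2)_j=(-\mu,\,0,\,\gamma,\,\pi/2),\qquad(\beta_j+\gamma/2)_j=(u,\,-u,\,iv,\,-iv).
\end{equation}
In this case
\begin{equation}\label{AB}
\cA(y)=4\sin2\varphi\sin(2\gamma-2\varphi),\qquad\cB(y)=4\big(\sigma_+(y)\sigma_-(y)-\sin^22\varphi\big),
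\end{equation}
and we also set
\[
M^+(x,y)=M(x,y)+8\sin u\sinh v\,\frac{\sigma_+(y)}{\cos\theta}.
\]

\begin{lem}\label{lem-product}
With the parameters \eqref{phys},
\[
\frac{Z_n^+(\mathbf x)Z_n^-(\mathbf x)}{Z_n^{\DW}(\mathbf x)}=\prod_i\frac1{4a_{ii}^2b_{ii}}\cdot\frac{\det[M(x_i,x_j)]}{\det[G(x_i+x_j)]}.
\]
The same holds with $Z_n^-$ replaced by $Z_n^+$ and $M$ by $M^+$.
\end{lem}
\begin{proof}
Both $Q_+(x,y)-Q_-(x,y)$ and $\sigma_-(x)\sigma_+(y)-\sigma_+(x)\sigma_-(y)$ equal $2\sin2u\sinh2v\sin(\varphi-\theta)$. By Lemma \ref{lem-cayley}, the product of the Pfaffians for $Z_n^+$ and $Z_n^\pm$ is therefore the determinant of the kernel $\sigma_\pm(x)\sigma_+(y)-Q_+(x,y)$. In view of \eqref{IK} and \eqref{Pf}, it suffices to show that
\begin{equation}\label{kernel}
\sigma_-(x)\sigma_+(y)-Q_+(x,y)=\tfrac14\sin2\theta\;M(x,y).
\end{equation}
The version with $\sigma_+(x)$ and $M^+$ then follows from $\sigma_+-\sigma_-=4\sin u\sinh v\sin\theta$.

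Fix a generic $\varphi$. The left side of \eqref{kernel} vanishes at $\theta=0$ and at $\theta=\pi/2$. Its quotient by $\sin2\theta$ changes sign under $\theta\mapsto\theta+\pi$ and tends to $0$ as $\theta\to\pm i\infty$. Modulo $\pi$, the quotient has only the simple poles $\theta=2\gamma-\varphi$ and $\theta=-\varphi$. By \eqref{AB} its residues there agree with those of $M/4$, so Liouville's theorem gives \eqref{kernel}.
\end{proof}

We next construct $g$ and $\tilde g$. Summing residues gives
\begin{equation}\label{logcos}
\log(2\cos z)=-\fp\frac{e^{kz}\,dk}{2k\sinh\frac{\pi k}2},\qquad|\Re z|<\pi/2.
\end{equation}
For $\Re\nu>0$ we use the double sine, or hyperbolic gamma, function \cite{Rui} in the form
\[
S_\nu(z)=\exp\left(\fp\frac{e^{kz}\,dk}{4k\sinh\frac{\pi k}2\sinh\nu k}\right),\qquad|\Re z|<\pi/2+\Re\nu.
\]
It is analytic and nonzero in this strip. By \eqref{logcos} it extends meromorphically to $\C$ through
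\begin{equation}\label{S-shift}
S_\nu(z-\nu)=2\cos z\;S_\nu(z+\nu).
\end{equation}
Moving both contours to the same side of $0$ shows that, for some constant $c_\nu$,
\begin{equation}\label{S-asym}
S_\nu(z)=\exp\big(\pm i(z^2/4\nu+c_\nu)+O(e^{-\delta|\Im z|})\big),\qquad\Im z\to\pm\infty.
\end{equation}
By \eqref{S-shift} this holds uniformly in every vertical strip, and it is locally uniform in $\nu$. Set
\begin{equation}\label{g}
g(x)=\prod_j\frac{S_\gamma(x+\beta_j)}{S_\gamma(x+\alpha_j)},\qquad\tilde g(y)=\prod_j\frac{S_\gamma(\alpha_j-\gamma-y)}{S_\gamma(\beta_j+\gamma-y)}.
\end{equation}
Then \eqref{S-shift} gives
\begin{equation}\label{WH}
g(\gamma-y)\tilde g(y)=\cA(y),\qquad g(-\gamma-y)\tilde g(y)=\cB(y).
\end{equation}
Adding the integral representations, we find
\[
\log\big(g(\tfrac t2)\tilde g(\tfrac t2)\big)=-\sum_j\fp\frac{e^{k(\alpha_j-\gamma/2)}\sinh\frac{(\gamma+t)k}2+e^{k(\beta_j+\gamma/2)}\sinh\frac{(\gamma-t)k}2}{2k\sinh\frac{\pi k}2\sinh\gamma k}\,dk.
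\]
Odd functions do not contribute to $\fp$. Hence $g(t/2)\tilde g(t/2)=4a^2b\Lambda(t)$ in the case \eqref{phys}. Lemma \ref{lem-product} now becomes \eqref{exact}, with
\[
R(x,y)=\frac{M(x,y)}{g(x)\tilde g(y)}-G(x+y),\qquad\Delta_n(R)=I+[G(x_i+x_j)]^{-1}[R(x_i,x_j)],
\]
and with $R^+$ defined in the same way from $M^+$.

To describe the limit, let $\cE(p,q)$, for $p,q>0$, be the class of functions that are analytic on $\{|\Re x|<p,\ |\Re y|<q\}$ and bounded there by $Ce^{-\delta(|x|+|y|)}$ for some $C,\delta>0$. Define $\cE(p)$ similarly for functions of one variable. Any $R\in\cE(p,q)$ can be written as
\[
R(x,y)=\iint\hat R(k,k')e^{kx+k'y}\,dk\,dk',
\]
where $\hat R$ and each of its derivatives are $O(e^{-p|k|-q|k'|})$. Since $1/m(k)=O(e^{|k|\Re\gamma})$, Hadamard's inequality shows that the Fredholm series
\begin{equation}\label{D}
\cD(R)=\sum_{l\ge0}\frac1{l!}\int_{\R^l}\det[\hat R(k_i,k_j)]_{i,j=1}^l\prod_{i=1}^l\frac{dk_i}{m(k_i)}
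\end{equation}
converges when $p+q>\Re\gamma$.

Let $\cK$ be the convex set of $(\gamma,\alpha,\beta)$ with
\[
0<\gamma<\frac\pi2,\qquad\sum_j(\alpha_j-\beta_j)=2\gamma,\qquad|\Re\alpha_j|\le\frac{\pi-\gamma}2,\qquad\Big|\Re\beta_j+\frac\gamma2\Big|<\frac\pi2.
\]
It contains the parameters \eqref{phys} for all $\gamma,u,v$ as in Theorem \ref{thm-relation}.

\begin{lem}\label{lem-R}
\emph{(i)} The function $\cD(R)$ is analytic near $\cK$ in the complex hyperplane $\sum_j(\alpha_j-\beta_j)=2\gamma$, where $\gamma$ is also allowed to be complex. Likewise, $\cD(R^+)$ is analytic in $(\gamma,u,v)$ near every point allowed in Theorem \ref{thm-relation}.

\emph{(ii)} In the case \eqref{phys}, each of $R$ and $R^+$ has the form
\begin{equation}\label{form}
R_0(x,y)+r(x)G(\gamma/2+y),\qquad R_0\in\cE(p,p),\quad r\in\cE(p),\quad p>\gamma/2,
\end{equation}
with constants that are locally uniform in $(u,v)$.
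\end{lem}
\begin{proof}
Fix a point of $\cK$ and a small $\epsilon>0$. For $|\Re x|\le\gamma/2+3\epsilon$ and $|\Re y|\le\gamma/2-\epsilon$, all arguments in \eqref{g} lie in the defining strip of $S_\gamma$. So $g$ and $\tilde g$ are analytic and nonzero there. By \eqref{S-asym}, the functions $g(x)/\cos x$ and $\tilde g(y)/\cos^3y$ converge exponentially fast to nonzero limits at $\pm i\infty$.

The trigonometric polynomial
\[
N(x,y)=\frac{M(x,y)}{G(x+y)}=\frac{\cA(y)\sin(\gamma+x+y)+\cB(y)\sin(\gamma-x-y)}{\sin2\gamma}
\]
contains no terms $e^{\pm5iy}$, because $\sum_j(\alpha_j-\beta_j)=2\gamma$. So $N/(\cos x\cos^3y)$ is a polynomial in $\tan x$ and $\tan y$. It follows that $H=N/(g\tilde g)$ is bounded, and that it converges exponentially fast as $(x,y)\to(\pm i\infty,\mp i\infty)$.

By \eqref{WH}, $H=1$ on the lines $x+y=\pm\gamma$. This has two consequences. First, $R=(H-1)G(x+y)$ has no poles in the strips above. Second, both limits of $H$ equal $1$. Thus $H-1=O(e^{-\delta\min(|x|,|y|)})$ when $\Im x$ and $\Im y$ have opposite signs. Away from the two lines we have $G(x+y)=O(e^{-2|\Im(x+y)|})$, so $R$ decays exponentially in $|x|+|y|$ there. The maximum principle in $x$ extends this bound across the lines, and we get $R\in\cE(\gamma/2+2\epsilon,\gamma/2-\epsilon)$. The difference $R^+-R$ is $O(e^{-2|x|-2|y|})$ and lies in the same class.

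With the strips held fixed, all these bounds persist uniformly under small complex perturbations of the parameters. The series \eqref{D} then converges uniformly, which proves (i).

Now assume \eqref{phys}, and widen the second strip to $|\Re y|\le\gamma/2+\epsilon$. Only the argument of $S_\gamma(\alpha_1-\gamma-y)$ leaves the defining strip. By \eqref{S-shift}, $\tilde g$ remains analytic and acquires exactly one zero, a simple one at $y=\gamma/2$. The argument above, applied to $\tan(y-\gamma/2)(H-1)$, shows that $\tan(y-\gamma/2)R\in\cE(p,p)$ for some $p>\gamma/2$. The same holds for $R^+$. The only pole of $G(\gamma/2+y)$ in this strip is a simple one at $y=\gamma/2$. Choosing $r$ to match the residues gives \eqref{form}.
\end{proof}

We can now state the three steps of the proof.

\begin{prop}\label{prop-conv}
Let $R$ be any function of the form \eqref{form}, and let $0<x_*<\gamma/2$. For each $n$, choose distinct $x_1,\dots,x_n\in[-x_*,x_*]$. Then $\det\Delta_n(R)\to\cD(R)$. Moreover, $|\det\Delta_n(R)|$ is bounded in terms of $\gamma$, $x_*$, and the constants in \eqref{form}.
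\end{prop}

\begin{prop}\label{prop-eval}
On $\cK$ we have $\cD(R)=E$, where $E$ is given by \eqref{E} with $P(k)=\sum_j(e^{k\alpha_j}-e^{k\beta_j})$.
\end{prop}

In the case \eqref{phys}, this $P$ differs from the one in the introduction by the factor $e^{-k\gamma/2}$, which cancels in $P(k)P(-k)$.

\begin{prop}\label{prop-ratio}
In the case \eqref{phys} we have $\cD(R^+)=e^{uv/\mu}\cD(R)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm-relation}]
By the three propositions, the quantities in \eqref{exact} converge to $E$ and $Ee^{uv/\mu}$ along every sequence of choices of distinct $x_i\in[-x_*,x_*]$. They are analytic and locally uniformly bounded in $(u,v)$, so by Vitali's theorem the convergence is locally uniform in $(u,v)$. As the sequence of choices is arbitrary, the convergence is also uniform in $\mathbf x$. By continuity of the left sides of \eqref{exact}, the $x_i$ need not be distinct. Since $E\neq0$, both \eqref{product} and \eqref{ratio} follow.
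\end{proof}

\section{Proof of Theorem \ref{thm-main} and Corollary \ref{cor}}\label{sec-main}

The equations \eqref{uv} are equivalent to
\[
\cos(u\mp iv)=\frac{s_++s_-}2\sin\frac{\gamma+t}2\pm i\,\frac{s_+-s_-}2\cos\frac{\gamma+t}2.
\]
The cosine maps the strip $|\Re z|<\pi/2$ onto the right half-plane. So for real $s_\pm$ with $s_++s_->0$ there is a real solution with $|u|<\pi/2$. As the cosine is an open map, nearby complex $s_\pm$ correspond to nearby complex $(u,v)$. Take all $x_i=t/2$ and multiply \eqref{product} by \eqref{ratio}. This gives
\begin{equation}\label{square}
Z_n(s_+,s_-)^2=E\,e^{uv/\mu}\Lambda^nZ_n^{\DW}(1+o(1)),
\end{equation}
uniformly in a complex neighborhood of the given weights. For real $u,v$ all factors on the right are positive, so the asymptotic formula in Theorem \ref{thm-main} follows from \eqref{BF}.

The function $\Lambda$ is even in $v$, and hence symmetric in $s_\pm$. The functions $\Lambda$, $E$, and $uv$ are even in each of the two variables $u+iv$ and $u-iv$ separately. They are therefore analytic functions of $\cos(u\pm iv)$, even at $u=v=0$, and so of $s_\pm$. This completes the proof of Theorem \ref{thm-main}.

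By \eqref{square},
\[
\log\E e^{z_+N_++z_-N_-}=n(\Psi(z)-\Psi(0))+O(1)
\]
for every real $z=(z_+,z_-)$, and uniformly for complex $z$ near $0$. Replacing $z$ by $z/\sqrt n$ gives the central limit theorem. The G\"artner--Ellis theorem gives the large deviation principle.

For the uniform measure we have $\gamma=\pi/3$ and $t=0$. By \eqref{Lambda}, $\Lambda$ is then a constant multiple of $q(u)q(iv)$, where
\[
\log q(u)=-\fp\frac{\cosh uk\;dk}{2k\sinh\frac{\pi k}2\cosh\frac{\pi k}6}=\log\frac{(1+2\cos u)^2}{2(1+\cos u)}.
\]
To see the second equality, note that both sides solve $f(u+\pi/6)+f(u-\pi/6)=2\log(2\cos u)$. Their difference thus extends to an antiperiodic entire function of polynomial growth, which must vanish. With $X=\cos u\cosh v$ and $Y=\cos u+\cosh v$, we obtain
\[
q(u)q(iv)=\frac{(1+2Y+4X)^2}{4(1+Y+X)},\qquad X=\frac{s_++s_-}4,\qquad Y^2=(1+X)^2+\frac{3(s_+-s_-)^2}{16}.
\]
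Putting $s_\pm=e^{z_1\pm z_2}$ gives $\frac12\log\Lambda=\mathrm{const}+\frac13z_1+\frac5{72}z_1^2+\frac5{24}z_2^2+O(|z|^3)$. This proves the last claim of Corollary \ref{cor}.

\section{Proof of Proposition \ref{prop-conv}}\label{sec-conv}

For $p\in\R$, let $\cH_p$ be the space of $F(x)=\int\hat F(k)e^{kx}dk$ with
\[
\|F\|_p^2=\int|\hat F(k)|^2e^{2p|k|}dk<\infty.
\]
For $p>0$ this is the Hardy space of the strip $|\Re x|<p$. For $p<0$ it is understood as the dual of $\cH_{-p}$ under the pairing $\frac1{2\pi i}\int_{i\R}FH\,dx$. Since $m(k)$ is comparable to $e^{-\gamma|k|}$, we may equip $\cH=\cH_{\gamma/2}$ with the inner product
\[
\langle F,H\rangle=\int\hat F(k)\overline{\hat H(k)}\,\frac{dk}{m(k)}.
\]
Write $G_y=G(\cdot+y)$. By \eqref{G}, $\langle F,G_y\rangle=F(y)$ for $y\in(-\gamma/2,\gamma/2)$.

To $R\in\cE(p,q)$ we associate the operator $\mathsf R$ whose kernel on the Fourier side is $\hat R(k,k')/m(k')$. It satisfies
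\begin{equation}\label{RG}
\mathsf RG_y=R(\cdot,y).
\end{equation}
An operator on $L^2(\R)$ with a Schwartz kernel is of trace class. Its trace is then the integral over the diagonal, and its determinant is the Fredholm series (see \cite[Chapter 3]{Sim}). Conjugating by the weights $\cosh(p_jk)$, we conclude that $\mathsf R:\cH_{p_1}\to\cH_{p_2}$ is of trace class for positive $p_1>\gamma-q$ and $p_2<p$. Its trace norm is bounded in terms of the constants in the definition of $\cE(p,q)$. If $p_1=p_2$, then $\det(I+\mathsf R)=\cD(R)$.

For $R$ of the form \eqref{form} we have
\[
\mathsf RF=\mathsf R_0F+F(\gamma/2)\,r.
\]
The second term is unbounded on $\cH$, and the next lemma controls it. It is a version of the Fatou--Riesz theorem on the convergence of a power series at a regular boundary point. Let $\Pi_n$ be the orthogonal projection of $\cH$ onto the span of $G_{x_1},\dots,G_{x_n}$.

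\begin{lem}\label{lem-fatou}
Let $p_1>\gamma/2$ be close enough to $\gamma/2$. The operators $V_nF=(\Pi_nF,(\Pi_nF)(\gamma/2))$ from $\cH_{p_1}$ to $\cH\oplus\C$ are bounded uniformly in $n$ and $\mathbf x$. They converge strongly to $VF=(F,F(\gamma/2))$.
\end{lem}
\begin{proof}
We take $p_1<\gamma-x_*$, so that $G_{x_i}\in\cH_{p_1}$. Let $\Pi_n^0$ be the projection defined in the same way with $m$ replaced by $m_0(k)=1/(2\cosh\gamma k)$. The kernel of both projections is the space of functions vanishing at all the $x_i$. Hence $\Pi_n^0\Pi_n=\Pi_n^0$.

The norm defined by $m_0$ is a multiple of the $L^2$ norm on the boundary of the strip. Let $z=\tan(\pi x/2\gamma)$, which maps the strip onto the unit disc and $\gamma/2$ to $1$. Writing $F=\sqrt{z'}\,\phi(z)$ identifies $\cH$ with $H^2$ of the disc. Under this identification $\Pi_n^0$ is the orthogonal projection onto $H^2\ominus BH^2$, where
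\[
B(z)=\prod_i\frac{z-z(x_i)}{1-z(x_i)z}.
\]
As $B(1)=1$, the reproducing kernel of this space at the point $1$ is $(1-B)/(1-z)$. Since $|1-B|\le2$, we get
\[
|(\Pi_n^0\phi)(1)|\le2|\phi(1)|+2\left\|\frac{\phi-\phi(1)}{1-z}\right\|_{H^2}.
\]
If $F\in\cH_{p_1}$, then $\phi$ is analytic and bounded by $C\|F\|_{p_1}$ in a fixed neighborhood of $1$. Therefore
\begin{equation}\label{hardy}
|(\Pi_n^0F)(\gamma/2)|\le C\|F\|_{p_1}.
\end{equation}

Let $K$ be the Fourier multiplier
\[
\frac{m(k)}{m_0(k)}-1=\frac{\sinh(\mu-\gamma)k}{\sinh\frac{\pi k}2}.
\]
It decays exponentially, so $K:\cH\to\cH_{p_1}$ is bounded when $p_1$ is close to $\gamma/2$. The operator $I+K$ is invertible on $\cH$ and maps the range of $\Pi_n^0$ onto that of $\Pi_n$. So $\Pi_nF=H+KH$, where $H=\Pi_n^0H$ and $\|H\|_{\gamma/2}\le C\|F\|_{\gamma/2}$. Applying $\Pi_n^0$ gives $\Pi_n^0F=H+\Pi_n^0KH$, and thus
\[
\Pi_nF=\Pi_n^0F+KH-\Pi_n^0KH.
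\]
Evaluating at $\gamma/2$ and using \eqref{hardy} twice proves the uniform bound.

Since $V_n=V$ on the range of $\Pi_n$, it remains to show that the distance in $\cH_{p_1}$ from a fixed $F$ to this range tends to zero. Let $H_n$ be the component of $F$ orthogonal to the range in $\cH_{p_1}$. The functions $y\mapsto\langle G_y,H_n\rangle_{p_1}$ are analytic and locally uniformly bounded in $|\Re y|<\gamma-p_1$, and they have $n$ zeros in $[-x_*,x_*]$. By Hurwitz's theorem, every weak limit point of $(H_n)$ is orthogonal to all $G_y$, and so is zero by Fourier uniqueness. Hence $\|H_n\|_{p_1}^2=\langle F,H_n\rangle_{p_1}\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-conv}]
Take $p_1<p$ as in the lemma. The operator
\[
U:\cH\oplus\C\to\cH_{p_1},\qquad U(F,\lambda)=\mathsf R_0F+\lambda r,
\]
is of trace class, and $UV_n=\mathsf R\Pi_n$ and $UV=\mathsf R$ on $\cH_{p_1}$. By \eqref{RG}, $\Delta_n(R)$ is the matrix of $I+\Pi_n\mathsf R$ on the range of $\Pi_n$ in the basis $(G_{x_i})$. Lemma \ref{lem-fatou} implies that $V_nU\to VU$ in trace norm. Therefore
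\[
\det\Delta_n(R)=\det(I+UV_n)=\det(I+V_nU)\longrightarrow\det(I+VU)=\det(I+\mathsf R)=\cD(R).
\]
Finally, $|\det(I+V_nU)|\le\exp(\|V_n\|\Tr|U|)$.
\end{proof}

\section{Proof of Proposition \ref{prop-eval}}\label{sec-eval}

On $\cK$, any two of the numbers $\alpha_i,\beta_j$ have real parts that differ by less than $\pi$. So the integral \eqref{E} is analytic near $\cK$. By Lemma \ref{lem-R} and the convexity of $\cK$, it suffices to prove the proposition when
\[
0<\gamma<1/100,\qquad|\alpha_j|,|\beta_j|<1/100.
\]
In this range the proof of Lemma \ref{lem-R} gives $R\in\cE(p,p)$ for some $p>\gamma/2$, since $\tilde g$ has no zeros near the strip. So $\cD(R)=\det(I+\mathsf R)$ on $\cH$. We compute this determinant from a commutator, as in Widom's proof \cite{Wid} of the strong Szeg\H{o} theorem.

Write $J(k)=\sinh(\pi k/2)$, and set
\[
\hat f=-\frac{P(k)-2\sinh\gamma k}{2kJ},\qquad\hat\chi=\frac{\hat f}{2\sinh\gamma k},\qquad\hat\omega=\frac{\hat f}{2\sinh\mu k},\qquad\hat\lambda=\frac{J\hat f}{2\sinh\gamma k\sinh\mu k}.
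\]
The function $\hat f$ is analytic for $|\Im k|<2$ and is $O(e^{-1.56|k|})$. The other three have at most a simple pole at $0$. Define $f(x)=\fp\hat f(k)e^{kx}dk$, and define $\chi,\omega,\lambda$ in the same way. These functions are analytic and bounded for $|\Re x|\le3/2$, with derivatives that are $O(e^{-|x|})$. For $\omega$ this holds in $|\Re x|\le3$. They satisfy
\begin{equation}\label{shifts}
\chi(x+\gamma)-\chi(x-\gamma)=\omega(x+\mu)-\omega(x-\mu)=f(x),\qquad\lambda(x)=\omega(x+\mu)+\chi(x-\gamma).
\end{equation}
By \eqref{logcos} and \eqref{g},
\[
\frac{\cA(-y)}{\cB(-y)}=e^{f(y)}\frac{\cos(\gamma+y)}{\cos(\gamma-y)},\qquad g(x)=2e^{\chi(x)}\cos x.
\]
Substituting these and $\tilde g(-y)=\cB(-y)/g(y-\gamma)$ into \eqref{M}, we get
\begin{equation}\label{reduced}
G(x-y)+R(x,-y)=e^{-\chi(x)}M_f(x,y)e^{\chi(y-\gamma)},
\end{equation}
where
\[
M_f(x,y)=e^{f(y)}\big(\tan(x-y+\mu)-\tan x\big)-\big(\tan(x-y-\mu)-\tan x\big).
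\]

In what follows, functions of $x$ act by multiplication and functions of $k$ act as Fourier multipliers. Kernels in $(x,y)$ act by integration over $y\in i\R$ against $dy/2\pi i$. A bounded analytic function on $|\Re x|<p$ acts boundedly on $\cH_{p'}$ for $|p'|<p$. The multiplier $m$ is an isomorphism from $\cH_{-\gamma/2}$ to $\cH$. With these conventions, \eqref{reduced} is the kernel of $(I+\mathsf R)m$.

We will need to conjugate multiplication operators by $J$, which vanishes at $k=0$. Let $\mathfrak A$ be the Banach algebra of analytic functions on $|\Re x|<3$ with finite norm $\sup|\phi|+\sup e^{|x|}|\phi'|$. Let $\delta_0$ be evaluation at $x=0$, so that $\hat\delta_0=1$.

\begin{lem}\label{lem-L}
For $\phi\in\mathfrak A$ and $F\in\cH$ there is a unique $L(\phi)F\in\cH$ such that
\[
\phi JF-JL(\phi)F\in\C\delta_0.
\]
The map $L$ is a continuous algebra homomorphism from $\mathfrak A$ to the bounded operators on $\cH$.
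\end{lem}
\begin{proof}
Uniqueness holds because $1/J$ is not square integrable near $0$. For existence, let $\Phi=\widehat{\phi'}$. Both $\Phi$ and $\Phi'$ are $O(\|\phi\|e^{-3|k|})$. On the Fourier side, multiplication by $\phi$ is a constant plus the principal value convolution with $\Phi(k)/k$. Hence $\phi J-J\phi$ has the kernel
\[
T(k,k')=\Phi(k-k')\frac{J(k')-J(k)}{k-k'},\qquad|T|+|\partial_kT|\le C\|\phi\|e^{\pi|k|/2-|k-k'|}.
\]
Define $L(\phi)-\phi$ to be the operator with kernel $(T(k,k')-T(0,k'))/J(k)$. This kernel is $O(\|\phi\|e^{-|k-k'|})$, so $L(\phi)$ is bounded on $\cH$, and it has the required property. Multiplicativity follows from uniqueness and $\phi\delta_0=\phi(0)\delta_0$.
\end{proof}

\begin{lem}\label{lem-factor}
On $\cH$ we have $I+\mathsf R=e^{X_1}e^{X_2}e^{X_3}$, where $X_1=-\chi$, $X_2=-L(\omega)$, and $X_3=m\lambda m^{-1}$.
\end{lem}
\begin{proof}
Differentiating \eqref{logcos} gives $\tan x=\fp e^{kx}dk/2J(k)$. So if $\psi$ is a Schwartz function on $i\R$, then
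\begin{equation}\label{Mf}
\widehat{M_f\psi}(k)=\frac{\hat h(k)-\hat h(0)}{2J(k)},\qquad h=(e^{\mu k}e^f-e^{-\mu k})\psi.
\end{equation}
In particular $M_f\psi\in\cH$. For $\phi\in\mathfrak A$ we have $\phi\,e^{\pm\mu k}=e^{\pm\mu k}\phi(\cdot\mp\mu)$. With \eqref{shifts}, this gives
\[
e^{\mu k}e^f-e^{-\mu k}=e^{-\omega}(e^{\mu k}-e^{-\mu k})e^{\omega(\cdot+\mu)}=2e^{-\omega}Jm\,e^{\omega(\cdot+\mu)}.
\]
The uniqueness in Lemma \ref{lem-L} now shows that $M_f=L(e^{-\omega})\,m\,e^{\omega(\cdot+\mu)}$. By \eqref{reduced} and \eqref{shifts}, it follows that $(I+\mathsf R)m=e^{-\chi}e^{-L(\omega)}m\,e^\lambda$.
\end{proof}

\begin{lem}\label{lem-traces}
The operators $X=X_1+X_2+X_3$ and $[X_2,X_3]$ are of trace class, with
\[
\Tr X=\fp\frac{\hat f(k)\,dk}{2\sinh\mu k},\qquad\Tr[X_2,X_3]=\int_\R\frac{kJ(k)\hat f(k)\hat f(-k)}{2\sinh\gamma k\sinh\mu k}\,dk.
\]
\end{lem}
\begin{proof}
The factorization of the right side of \eqref{reduced} remains valid when $f,\chi,\omega,\lambda$ are all multiplied by a number $\tau$. Differentiating at $\tau=0$ shows that $X$ is the operator associated with the function $R_1$ given by
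\[
R_1(x,-y)=f(y)\big(\tan(x-y+\mu)-\tan x\big)+\big(\chi(y-\gamma)-\chi(x)\big)G(x-y).
\]
The poles at $x-y=\pm\gamma$ cancel by \eqref{shifts}. Away from them, both terms decay exponentially in $|x|+|y|$. As in Lemma \ref{lem-R}, it follows that $R_1\in\cE(p,p)$ for some $p>\gamma/2$, so $X$ is of trace class. By \eqref{Mf},
\[
\hat R_1(k,k')=\frac{e^{\mu k}\hat f(k-k')-\hat f(-k')}{2J(k)}+\hat\chi(k-k')\big(e^{-\gamma(k-k')}m(k)-m(k')\big).
\]
On the diagonal this gives
\[
\frac{\hat R_1(k,k)}{m(k)}=\frac{\hat f(0)}2\left(\coth\mu k+\frac{m'(k)}{\gamma m(k)}\right)-\frac{\hat f(-k)}{2\sinh\mu k}.
\]
The first term is odd, so integrating over $k$ gives the formula for $\Tr X$.

Next, $[X_2,X_3]=[X,X_3]+[\chi,X_3]$, and $[X,X_3]$ is of trace class with trace zero. The operator $X_3-\lambda$ has the smooth kernel $\hat\lambda(k-k')(m(k)/m(k')-1)$, and $\chi$ commutes with $\lambda$. Hence $[\chi,X_3]$ has the kernel
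\[
\int\hat\chi(\xi)\hat\lambda(\xi')\left[\frac{m(k-\xi)}{m(k-\xi-\xi')}-\frac{m(k)}{m(k-\xi')}\right]d\xi,\qquad\xi'=k-k'-\xi.
\]
The bracket vanishes at $\xi=0$ and at $\xi'=0$, so the integrand is smooth. The bracket and its derivatives are $O(e^{\gamma|\xi'|})$. Since $m(k)=e^{-\gamma|k|}(1+O(e^{-2\mu|k|}))$, they are $O(e^{\gamma|\xi'|-\mu|k|})$ when $|\xi|+|\xi'|\le|k|/2$. By the decay of $\hat\chi$ and $\hat\lambda$, the kernel and its derivatives are thus $O(e^{-(|k|+|k'|)/4})$. So $[\chi,X_3]$ is of trace class on $\cH$.

On the diagonal we have $\xi'=-\xi$. The bracket is then $j(k)-j(k+\xi)$, where $j(k)=m(k-\xi)/m(k)$ tends to $e^{\pm\gamma\xi}$ as $k\to\pm\infty$. Its integral over $k$ is $-2\xi\sinh\gamma\xi$. Therefore
\[
\Tr[\chi,X_3]=-2\int\xi\sinh(\gamma\xi)\,\hat\chi(\xi)\hat\lambda(-\xi)\,d\xi,
\]
which is the second formula.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-eval}]
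We use the argument behind the Helton--Howe--Pincus formula \cite{HH}. The operator $U(\tau)=e^{\tau X_1}e^{\tau X_2}e^{\tau X_3}$ satisfies
\[
U'U^{-1}=e^{\tau X_1}\left(X+\int_0^\tau e^{sX_2}[X_2,X_3]e^{-sX_2}\,ds\right)e^{-\tau X_1}.
\]
This is of trace class, with trace $\Tr X+\tau\Tr[X_2,X_3]$. By Lemma \ref{lem-factor},
\[
\cD(R)=\det U(1)=\exp\big(\Tr X+\tfrac12\Tr[X_2,X_3]\big).
\]
Since $P=2\sinh\gamma k-2kJ\hat f$, we have
\[
P(k)P(-k)+4\sinh^2\gamma k=4kJ\sinh(\gamma k)\big(\hat f(k)-\hat f(-k)\big)+4k^2J^2\hat f(k)\hat f(-k).
\]
By Lemma \ref{lem-traces}, these two terms contribute $\Tr X$ and $\frac12\Tr[X_2,X_3]$ to \eqref{E}.
\end{proof}

\section{Proof of Proposition \ref{prop-ratio}}\label{sec-ratio}

Assume \eqref{phys}. Since $\cD(R)=E\neq0$, the function $\rho(u,v)=\cD(R^+)/\cD(R)$ is analytic. By \eqref{exact} and Proposition \ref{prop-conv}, it is the limit of $Z_n^+/Z_n^-$. Hence
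\[
\rho(u,v)\rho(u,-v)=1,
\]
and in particular $\rho$ has no zeros. Also $\rho=1$ when $u=0$ or $v=0$, since then $R^+=R$. By Lemma \ref{lem-R}, it suffices to show that $\rho=e^{uv/\mu}$ for
\[
0<\gamma<\pi/3,\qquad v\in\R,\qquad|\Re u|<\mu+\gamma/2.
\]

In this section we regard $\cA$, $\cB$, and $\sigma_+$ as functions of $\varphi$. The symbol $\int$ denotes integration upward along $\Re\varphi=\gamma/2$ against $d\varphi/2\pi i$. Let $\Sigma$ be the strip $\gamma/2\le\Re\varphi\le\gamma/2+2\mu$, which contains $\pi/2$ in its interior. With $y=\varphi-\gamma/2$, define
\[
W_0(\varphi)=\prod_j\frac{S_\mu(y-\beta_j-\mu)}{S_\mu(y-\alpha_j-\mu)},\qquad W(\varphi)=-\frac{\pi}{2\mu}\,\frac{W_0(\varphi)}{W_0(\pi/2)\sin\big(\frac\pi{2\mu}(\varphi-\frac\pi2)\big)}.
\]
For $\varphi\in\Sigma$, all arguments lie in the defining strip of $S_\mu$. So the only pole of $W$ in $\Sigma$ is at $\pi/2$, with residue $-1$. By \eqref{S-shift},
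\begin{equation}\label{W}
W(\varphi+2\mu)=-\frac{\cA(\varphi)}{\cB(\varphi)}W(\varphi).
\end{equation}
By \eqref{S-asym}, $\log|S_\mu(z)|=-\Re z\,|\Im z|/2\mu+O(1)$ in closed substrips of the defining strip. Hence
\begin{equation}\label{W-size}
\log|W_0(\varphi)|=-\frac\gamma\mu|\Im\varphi|+O(1+|u|),\qquad\varphi\in\Sigma,
\end{equation}
uniformly for $\Re u$ in compact subsets of its range.

\begin{lem}\label{lem-integral}
We have $\displaystyle\rho(u,v)=1+8\sin u\sinh v\int\frac{\sigma_+W}{\cB}$.
\end{lem}
\begin{proof}
Let $0<\Re\theta<\gamma$. Then $\sin(\theta+\varphi)\ne0$ for $\varphi\in\Sigma$. Also $\sin(\gamma-x-y)=\sin(\theta+\varphi+2\mu)$. By \eqref{W} and the residue theorem in $\Sigma$,
\[
\int M(x,y)\frac{W(\varphi)}{\cB(\varphi)}=\int\left(\frac{W(\varphi)}{\sin(\theta+\varphi)}-\frac{W(\varphi+2\mu)}{\sin(\theta+\varphi+2\mu)}\right)=\frac1{\cos\theta}.
\]
The function $\tilde gW/\cB$ is integrable on the contour, where $y\in i\R$. So $F=\int G_y\,\tilde g(y)W/\cB$ belongs to $\cH_{p_1}$, for $p_1$ slightly larger than $\gamma/2$. Put $e(x)=1/(g(x)\cos\theta)$. By \eqref{RG},
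\[
(I+\mathsf R)F=e,\qquad(\mathsf R^+-\mathsf R)F=\left(8\sin u\sinh v\int\frac{\sigma_+W}{\cB}\right)e.
\]
The operator $I+\mathsf R$ is invertible on $\cH_{p_1}$, because $\cD(R)\ne0$, and the range of $\mathsf R^+-\mathsf R$ is contained in $\C e$. The claim is now the formula for the determinant of a rank one perturbation.
\end{proof}

\begin{lem}\label{lem-difference}
If $|\Re u|<\gamma/2$, then $\rho(u+\mu,v)=e^{2v}\rho(u-\mu,v)$.
\end{lem}
\begin{proof}
Let $W^{(\pm)}$ and $\sigma^{(\pm)}$ denote $W$ and $\sigma_+$ with $u$ replaced by $u\pm\mu$. By \eqref{S-shift}, the function
\[
V(\varphi)=\frac{\sin(\mu\pm u)}{\cos(\varphi-\mu\mp u)}\,W^{(\pm)}(\varphi)
\]
does not depend on the choice of sign. Its only pole in $\Sigma$ is at $\pi/2$, with residue $-1$. By \eqref{W}, it satisfies $V(\varphi+2\mu)=-V(\varphi)\cA(\varphi)/\cC(\varphi)$, where
\[
\cC(\varphi)=16\cos(\varphi+\mu+u)\cos(\varphi+\mu-u)\cos(\varphi+iv)\cos(\varphi-iv).
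\]
The residue theorem gives
\begin{equation}\label{one}
\int(\cA+\cC)\frac V{\cC}=\int\big(V(\varphi)-V(\varphi+2\mu)\big)=1.
\end{equation}
In terms of $V$, Lemma \ref{lem-integral} reads
\begin{equation}\label{rho-pm}
\rho(u\pm\mu,v)=1\pm8\sinh v\int\sigma^{(\pm)}(\varphi)\cos(\varphi+\mu\mp u)\frac V{\cC}.
\end{equation}
We claim that
\begin{equation}\label{trig}
\tfrac14(\cA+\cC)=e^{-v}\sigma^{(+)}(\varphi)\cos(\varphi+\mu-u)+e^{v}\sigma^{(-)}(\varphi)\cos(\varphi+\mu+u).
\end{equation}
As $\cA=4\sin2\varphi\sin(2\varphi+2\mu)$, the terms $e^{\pm4i\varphi}$ cancel on the left. Both sides are therefore combinations of $1$ and $e^{\pm2i\varphi}$, and it is enough to compare them at three points that are distinct modulo $\pi$. At $\varphi=0$, $\pi/2$, and $\gamma-u$, both sides take the values
\[
4\cos(\mu+u)\cos(\mu-u)\cosh^2v,\qquad4\sin(\mu+u)\sin(\mu-u)\sinh^2v,\qquad\sin2u\sin(2u+2\mu).
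\]
This proves \eqref{trig}. Combining \eqref{one}, \eqref{rho-pm}, and \eqref{trig}, we obtain
\[
e^{-v}\rho(u+\mu,v)-e^v\rho(u-\mu,v)=-2\sinh v+2\sinh v=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-ratio}]
We conclude as in the proof of Cram\'er's theorem on the factors of a Gaussian law. Fix $v\in\R$. By Lemma \ref{lem-difference}, the function $h(u)=e^{-uv/\mu}\rho(u,v)$ extends to an entire function with period $2\mu$. It has no zeros, since $\rho$ has none.

For $|\Re u|\le\mu$, the function $|\cB|$ is bounded below on the contour. So Lemma \ref{lem-integral} and \eqref{W-size} give $|h(u)|\le Ce^{C|u|}$ there, and by periodicity on all of $\C$. As $h(0)=1$, Hadamard's factorization theorem shows that $h(u)=e^{\ell u}$ for some $\ell\in\C$. Periodicity forces $\ell\in(\pi i/\mu)\mathbb Z$. But $\ell=h'(0)$ is continuous in $v$ and vanishes at $v=0$. Hence $\ell=0$, and $\rho=e^{uv/\mu}$.
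\end{proof}

\end{document}
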